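\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\pf}{\noindent{\it\bfseries Proof. }}
\newcommand{\epf}{\hfill$\Box$\medskip}
\allowdisplaybreaks
\begin{document}

\title{\bf A sharp boundedness criterion for the three-dimensional chemotaxis-Navier-Stokes system with porous medium slow diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the system
$$\left\{\begin{aligned}
&n_t+u\cdot\nabla n=\Delta n^m-\nabla\cdot(n\chi(c)\nabla c),\\
&c_t+u\cdot\nabla c=\Delta c-nc,\\
&u_t+u\cdot\nabla u+\nabla P=\Delta u+n\nabla\varphi,\qquad {\rm div}\,u=0
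\end{aligned}\right.$$
in a bounded domain of $\R^3$, with $n_0,c_0\in L^\infty$ and $u_0\in L^2$. For $m>\frac76$ we prove that global weak solutions with bounded density exist for all such data if and only if either $\chi'<0$, or $\chi'\le0$ and $m\ge2$. The bound is uniform in time, does not depend on the flow, and allows the oxygen level to be prescribed on any open part of the boundary. When the criterion fails, an arbitrarily small initial velocity can make the density unbounded, without external force. Thus the critical exponent for constant sensitivity is $m=2$, and no exponent suffices if the sensitivity increases somewhere. For constant sensitivity and $1<m<2$ we also identify the critical density $(m(2-m))^{-1/(m-1)}$, and we obtain finite-time blow-up from smooth data under a small force in $L^1_tL^2_x$.
\end{abstract}

\section{Introduction}
This paper is devoted to the chemotaxis-fluid model
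\begin{equation}\label{1-1}\left\{\begin{aligned}
&n_t+u\cdot\nabla n=\Delta n^m-\nabla\cdot(n\chi(c)\nabla c)&&\text{in }Q,\\
&c_t+u\cdot\nabla c=\Delta c-nc&&\text{in }Q,\\
&u_t+\kappa u\cdot\nabla u+\nabla P=\Delta u+n\nabla\varphi+f,\quad{\rm div}\,u=0&&\text{in }Q,\\
&(\nabla n^m-n\chi(c)\nabla c)\cdot\nu=0,\quad u=0&&\text{on }\partial\Omega,\\
&c=c_*\ \text{ on }\Gamma,\qquad\partial_\nu c=0\ \text{ on }\partial\Omega\setminus\Gamma,\\
&(n,c,u)|_{t=0}=(n_0,c_0,u_0).
\end{aligned}\right.\end{equation}
Here $m>1$, $\Omega\subset\R^3$ is a bounded smooth domain with outer normal $\nu$, and $Q=\Omega\times\R^+$. The unknowns are the density $n$ of swimming bacteria, the oxygen concentration $c$, the fluid velocity $u$ and the pressure $P$. The function $\chi$ is the chemotactic sensitivity and $\varphi$ is the gravitational potential. The external force $f$ is zero in the usual model. The relatively open set $\Gamma\subset\partial\Omega$, which may be empty, is the part of the boundary exposed to air, and $c_*>0$ is the saturation level. The fluid obeys the Navier-Stokes equations if $\kappa=1$ and the Stokes equations if $\kappa=0$.

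The model with $m=1$ is due to Tuval et al.\ \cite{TC}, whose sensitivity switches on above a threshold oxygen level. Other common choices are a constant and the receptor law $\chi(c)=\chi_0(1+kc)^{-2}$. Porous medium diffusion was brought in by Di Francesco, Lorz and Markowich \cite{DLM}. Since then a central question has been which exponents $m$ keep the density bounded in three dimensions.

For $\kappa=0$, $\Gamma=\emptyset$ and regular data, the answer was reached in stages. Tao and Winkler \cite{TW} obtained locally bounded solutions for $m>\frac87$, and Winkler obtained uniform bounds for $m>\frac76$ \cite{W15} and $m>\frac98$ \cite{W18}. For constant sensitivity, Jin, Wang and Yin \cite{JWY} lowered the exponent to $\frac{11}4-\sqrt3$, and Jin \cite{J} covered all $m>1$. Recently Shi, Wang and Yang proved global regularity for $m=1$, for the Stokes coupling in $\R^3$ \cite{SWY1} and for the fluid-free system in bounded domains \cite{SWY2}.

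The results with fluid coupling depend on the smoothing properties of the Stokes system. For $\kappa=1$ these are not available, and the forced Navier-Stokes equations do develop singularities (see the account of OpenAI's construction in \cite{LR}). Global weak solutions are known to exist \cite{W16,ZL,CK,BT}, and for $m=1$ they become smooth after a waiting time \cite{W17}. To our knowledge, no $L^\infty$ bound for the density has been published for large data and $\kappa=1$, for any value of $m$.

We decide when such a bound holds for flows of finite energy. The answer depends on $m$ and on the sign of
$$\chi'_{\max}=\max_{[0,c_*]}\chi' .$$
There are four cases:
$$\begin{array}{ll}
\text{(i)}\ \ \chi'_{\max}<0,\ m>\frac76;\qquad&\text{(ii)}\ \ \chi'_{\max}=0,\ m\ge2;\\[2pt]
\text{(iii)}\ \ \chi'_{\max}=0,\ 1<m<2;\qquad&\text{(iv)}\ \ \chi'_{\max}>0,\ m>1.
\end{array}$$
If $m>\frac76$, exactly one of them occurs. Our standing assumptions are
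$$\left\{\begin{aligned}
&\kappa\in\{0,1\},\quad\chi\in C^\infty([0,c_*]),\quad\chi>0,\\
&\varphi\in W^{1,\infty}(\Omega),\quad f\in L^1_{loc}([0,\infty);L^2(\Omega)),\\
&0\le n_0\in L^\infty(\Omega),\quad0\le c_0\le c_*,\quad u_0\in L^2_\sigma(\Omega).
\end{aligned}\right.\eqno(H)$$

In the first two cases the density is bounded whatever the fluid does.

\begin{theorem}\label{thm-1}
Assume $(H)$, and (i) or (ii). Then \eqref{1-1} has a global bounded weak solution with
$$\|n\|_{L^\infty(Q)}\le M,$$
where $M$ depends only on $\Omega$, $m$, $\chi$, $c_*$ and $\|n_0\|_{L^\infty}$. In particular, $M$ is independent of $u_0$, $\varphi$, $f$, $\kappa$ and $\Gamma$.
\end{theorem}

In the other two cases this is false. Put
\begin{equation}\label{1-2}\begin{gathered}
D(n)=mn^{m-1},\qquad\Psi(n)=\frac m{m-1}n^{m-1}-\ln n,\qquad X(c)=\int_0^c\chi(s)\,ds,\\
\Theta(n,c)=\chi'(c)(D(n)-1)^2-\chi(c)^2\big(1+(m-2)D(n)\big).
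\end{gathered}\end{equation}
In Cases (iii) and (iv), fix $s_0\in[0,c_*]$ with $\chi'(s_0)=\chi'_{\max}$. Then $\Theta(n,s_0)>0$ for large $n$. Let $n_*$ be the least number such that $D(n)>1$ and $\Theta(n,s_0)>0$ for all $n>n_*$. If $\chi$ is constant, then $s_0$ is arbitrary and
$$n_*=\big(m(2-m)\big)^{-\frac1{m-1}}.$$

\begin{theorem}\label{thm-2}
Assume $(H)$, $f=0$, and (iii) or (iv). Let $n_0$ be a constant $\bar n>n_*$, and let $q\in[2,3)$ and $\delta>0$. There exist $c_0\in C(\overline\Omega)\cap H^1(\Omega)$ with $0\le c_0\le c_*$ and $u_0\in L^2_\sigma(\Omega)$, both smooth except at one point, such that
\begin{equation}\label{1-3}
\|c_0-s_0\|_{L^\infty}+\|\nabla c_0\|_{L^2}+\|u_0\|_{L^q}<\delta
\end{equation}
and \eqref{1-1} has no bounded weak solution on any interval $(0,T)$.

Moreover, for every $N>0$ there are smooth data satisfying \eqref{1-3} for which no weak solution on $(0,\delta)$ has $n\le N$.
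\end{theorem}

Hence, \emph{for $m>\frac76$, the unforced problem has a bounded weak solution for all data in $(H)$ if and only if (i) or (ii) holds.} For constant sensitivity the optimal condition is $m\ge2$, among all $m>1$. For the receptor law $m>\frac76$ is enough. For a smoothed threshold law as in \cite{TC}, no exponent is enough.

For constant sensitivity, the density $n_*$ in Theorem \ref{thm-2} is optimal as well.

\begin{theorem}\label{thm-3}
Assume $(H)$. Let $\chi$ be constant, $1<m<2$, $\Gamma=\emptyset$ and $\|n_0\|_{L^\infty}<n_*$. There is $\delta=\delta(\Omega,m,\chi,n_0)>0$ such that, if $\|c_0\|_{L^\infty}\le\delta$, then \eqref{1-1} has a global bounded weak solution with $n\le n_*$.
\end{theorem}

The bounded solutions stabilize at a rate which is also independent of the flow.

\begin{theorem}\label{thm-4}
Let $\Gamma=\emptyset$ and $\bar n=\frac1{|\Omega|}\int_\Omega n_0>0$. For each $p<\infty$ there are $C,\lambda>0$, independent of $u_0,\varphi,f,\kappa$, such that the solutions of Theorems \ref{thm-1} and \ref{thm-3} satisfy
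$$\|n(t)-\bar n\|_{L^p}+\|c(t)\|_{L^\infty}\le Ce^{-\lambda t}\quad\text{for a.e. }t>0.$$
If $f=0$, then $\|u(t)\|_{L^2}$ also decays exponentially.
\end{theorem}

Finally, with a small force the singularity can develop at a positive time from smooth data.

\begin{theorem}\label{thm-5}
Let $\chi$ be constant, $1<m<2$, $\Gamma=\emptyset$, $u_0=0$ and $\varphi,n_0,c_0\in C^\infty(\overline\Omega)$. Suppose that $0<c_0\le c_*$, that $c_0$ is not constant, and that
$$\min n_0>n_*,\qquad\Psi(\min n_0)>\Psi(n_*)+\chi\|c_0\|_{L^\infty}.$$
For every $q\in[2,3)$ and $\delta>0$ there are $T\in(0,\delta)$, a force with $\|f\|_{L^1(0,T;L^q)}<\delta$, and a classical solution of \eqref{1-1} on $(0,T)$ such that
$$\limsup_{t\uparrow T}\|n(t)\|_{L^\infty}=\infty.$$
\end{theorem}

\begin{remark}\rm
The case $\chi'_{\max}<0$, $1<m\le\frac76$ is left open, and we do not claim uniqueness. In Theorem \ref{thm-2} the density is unbounded as $t\downarrow0$. For $\kappa=0$ this is consistent with \cite{JWY,J}, where $u_0$ and $c_0$ are regular. The force in Theorem \ref{thm-5} is not claimed to be smooth up to time $T$.
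\end{remark}

All the results come from the geometry of the regions $\{\Psi(n)-X(c)\le\text{const}\}$ in the $(n,c)$-plane. Where $D>1$, their boundary curves are concave if $\Theta<0$ and convex if $\Theta>0$. If $\Theta\le0$ at large densities, the function $\Psi(n)-X(c)$ is a subsolution of a scalar equation in which the flow appears only as a transport term. If $\Theta>0$, we show that stirring and diffusion together enlarge every bounded convex set of high-density states. We then realize the required stirring by unforced Navier-Stokes flows.

Several ingredients have earlier sources. The choice of $\Psi$ and the role of convexity follow the invariant region theory of Chueh, Conley and Smoller \cite{CCS}. Moving fluid parcels by potential flows obtained from Runge's theorem is an idea of Glass and Horsin \cite{GH}. Approximation by Beltrami fields, and their use as unforced viscous flows, go back to \cite{EP,ELP}; see also \cite{Hu}. The effect of stirring found here is opposite to the suppression of blow-up by mixing in \cite{KX}.

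\section{Preliminaries}
{\bf Notations:} $Q_T=\Omega\times(0,T)$, and $B_L$ is the ball of radius $L$ about the origin. We write $x=(x_h,x_3)$ with $x_h\in\R^2$. From \eqref{1-2},
\begin{equation}\label{2-1}
n\Psi'=D-1,\qquad n^2\Psi''=1+(m-2)D,\qquad D'-\Psi'=n\Psi''.
\end{equation}

\begin{definition}
A triple $(n,c,u)$ is a bounded weak solution of \eqref{1-1} on $(0,T)$ if the following hold.

(a) $0\le n\in L^\infty(Q_T)$, $0\le c\le c_*$, $n^m,c\in L^2(0,T;H^1(\Omega))$, and $c=c_*$ on $\Gamma$.

(b) For all $\psi\in C_c^\infty(\overline\Omega\times[0,T))$, with $\psi|_\Gamma=0$ in the second identity,
\begin{align*}
&\iint_{Q_T}\big(n\psi_t+(nu-\nabla n^m+n\chi(c)\nabla c)\cdot\nabla\psi\big)+\int_\Omega n_0\psi(0)=0,\\
&\iint_{Q_T}\big(c\psi_t+(cu-\nabla c)\cdot\nabla\psi-nc\psi\big)+\int_\Omega c_0\psi(0)=0.
\end{align*}

(c) $u\in L^\infty(0,T;L^2_\sigma)\cap L^2(0,T;H^1_0)$ is a Leray-Hopf solution with force $F=n\nabla\varphi+f$. That is, it solves the fluid equation weakly with datum $u_0$, and for a.e.\ $t$,
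$$\tfrac12\|u(t)\|_{L^2}^2+\iint_{Q_t}|\nabla u|^2\le\tfrac12\|u_0\|_{L^2}^2+\iint_{Q_t}F\cdot u.$$
The solution is global if this holds for all $T>0$.
\end{definition}

For a given drift $b$ we use the nondegenerate problem
\begin{equation}\label{2-2}\left\{\begin{aligned}
&n_t+b\cdot\nabla n=\nabla\cdot(\tilde D(n)\nabla n-n\chi(c)\nabla c),\qquad c_t+b\cdot\nabla c=\Delta c-nc,\\
&\tilde D(n)\partial_\nu n=n\chi(c)\partial_\nu c,\qquad\partial_\nu c=\beta(x)(c_*-c)\quad\text{on }\partial\Omega.
\end{aligned}\right.\end{equation}
The next lemma follows from Amann's theory \cite[Sections 14--15]{A} and the maximum principle. The continuation criterion involves only the sup-norm because the system is triangular.

\begin{lemma}\label{lem2-1}
Let $\tilde D>0$, $\beta\ge0$ and $b$ be smooth, with ${\rm div}\,b=0$ and $b|_{\partial\Omega}=0$. For smooth data with $n_0\ge0$ and $0\le c_0\le c_*$, problem \eqref{2-2} has a unique maximal solution in $C([0,T_{\max});W^{1,4})\cap C^{2,1}(\overline\Omega\times(0,T_{\max}))$. It satisfies $n\ge0$, $0\le c\le c_*$ and $\int_\Omega n=\int_\Omega n_0$. It continues as long as $n$ is bounded.
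\end{lemma}

\begin{lemma}\label{lem2-2}
Let $G\subset\R^3$ be open and $p\ge1$. Let $z_j\ge0$ be bounded in $L^\infty(G\times(0,\tau))$, with $\partial_tz_j$ bounded in $L^2(0,\tau;H^{-1}_{loc})$. Suppose that $h_j$ is bounded in $L^2(0,\tau;H^1_{loc})$ and that $h_j-z_j^p\to0$ uniformly. Then a subsequence of $z_j$ converges almost everywhere, and weakly-$*$ in $L^\infty(G)$ at each $t\in[0,\tau]$.
\end{lemma}
\pf By the Arzel\`a-Ascoli theorem, a subsequence converges to some $z$ in $C([0,\tau];H^{-1}_{loc})$. For $0\le\theta\in C_c^\infty(G)$, both $\iint(z_j-z)h_j\theta$ and $\iint(z_j-z)z^p\theta$ tend to zero. Hence
$$\iint|z_j-z|^{p+1}\theta\le\iint(z_j-z)(z_j^p-z^p)\theta\to0.\eqno\Box$$

We also need Stampacchia's lemma \cite[Lemma II.B.1]{KS}.

\begin{lemma}\label{lem2-3}
If $\mu\ge0$ is nonincreasing and $(h-k)^2\mu(h)\le A^2\mu(k)^{7/3}$ for $h>k\ge0$, then $\mu(2^{7/4}A\mu(0)^{2/3})=0$.
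\end{lemma}

For a divergence-free field $v$ write
$$E[v]=v_t-\Delta v+\kappa\curl v\times v.$$

\begin{lemma}\label{lem2-4}
Let $u$ be a Leray-Hopf solution with force $F$, and let $v\in C_c^\infty(\Omega\times[0,\tau])$ be divergence free. Then for a.e.\ $t<\tau$,
$$\|u(t)-v(t)\|_{L^2}\le\Big(\|u_0-v(0)\|_{L^2}+\int_0^\tau\|F-E[v]\|_{L^2}\Big)\exp\int_0^\tau\|\nabla v\|_{L^\infty}.$$
\end{lemma}
\pf Combine the energy inequality for $u$, the energy identity for $v$, and the equation for $u$ tested with $v$. For $y=u-v$ this gives
$$\tfrac12\|y(t)\|_{L^2}^2\le\tfrac12\|y(0)\|_{L^2}^2+\iint_{Q_t}\big((F-E[v])\cdot y-\kappa(y\cdot\nabla v)\cdot y\big).$$
Now apply Gronwall's lemma.\epf

\section{Boundedness and Global Existence of Weak Solutions}
We begin with the approximate problems. For small $\eps>0$ choose:
\begin{itemize}
\item a smooth, positive, nondecreasing $D_\eps$ with $D_\eps\ge D$ on $[0,\infty)$ and $D_\eps=D$ on $[\eps,\infty)$, and put $\Phi_\eps(s)=\int_0^sD_\eps$;
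\item a smooth $\beta_\eps\ge0$ which vanishes outside $\Gamma$ and tends to $\infty$ locally uniformly in $\Gamma$;
\item a mollifier $\rho_\eps(t)$ supported in $(\eps,2\eps)$, and time mollifications $f_\eps$ of $f$.
\end{itemize}
Let $n_{0\eps},c_{0\eps}$ be obtained from $n_0,c_0$ by the Neumann heat flow at time $\eps$. This preserves pointwise bounds and mass.

Let $(n_\eps,c_\eps)$ solve \eqref{2-2} with these data and with $(\tilde D,\beta,b)=(D_\eps,\beta_\eps,u_\eps)$. Here $u_\eps$ is the Galerkin approximation of the fluid equation in the span of the first $[1/\eps]$ Stokes eigenfunctions, with the delayed force
$$(\rho_\eps*_tn_\eps)\nabla\varphi+f_\eps,\qquad n_\eps(t)=n_{0\eps}\ \text{ for }t<0.$$
Because of the delay, we can solve on successive intervals of length $\eps$, first for the smooth field $u_\eps$ and then for $(n_\eps,c_\eps)$. By Lemma \ref{lem2-1} this continues as long as $n_\eps$ is bounded.

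The basic observation is the following identity.

\begin{lemma}\label{lem3-1}
Let $(n,c)$ solve \eqref{2-2}. Put $\mathcal L=\partial_t+b\cdot\nabla$ and $R=\Psi(n)-X(c)$. Wherever $n>0$ and $\tilde D=D$ near $n$,
\begin{align}
\mathcal LR&=D\Delta R+\Psi'\nabla n\cdot\nabla R-\Psi''|\nabla n|^2+\chi'|\nabla c|^2+\chi nc\label{3-1}\\
&=\nabla\cdot(D\nabla R)-n\Psi''\nabla n\cdot\nabla R-\Psi''|\nabla n|^2+\chi'|\nabla c|^2+\chi nc.\label{3-2}
\end{align}
At such points of $\partial\Omega$ we have $\partial_\nu R=-\chi\beta(c_*-c)/D\le0$.
\end{lemma}
\pf With $X=X(c)$, the equations read
$$\mathcal Ln=D\Delta n+D'|\nabla n|^2-\nabla n\cdot\nabla X-n\Delta X,\qquad\mathcal LX=\Delta X-\chi'|\nabla c|^2-\chi nc.$$
Since $n\Psi'+1=D$, the second order terms in $\Psi'\mathcal Ln-\mathcal LX$ are
$$D\Psi'\Delta n-D\Delta X=D\Delta R-D\Psi''|\nabla n|^2.$$
Substitute $\nabla X=\Psi'\nabla n-\nabla R$ in the first order term. By \eqref{2-1}, the coefficient of $|\nabla n|^2$ becomes $-D\Psi''+\Psi'(D'-\Psi')=-\Psi''$. This gives \eqref{3-1}, and \eqref{3-2} follows from $\Psi'-D'=-n\Psi''$. On the boundary $D\partial_\nu n=n\partial_\nu X$, so $\partial_\nu R=(\frac{D-1}D-1)\partial_\nu X$.\epf

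\begin{lemma}\label{lem3-2}
Assume (i) or (ii). Let $(n,c)$ solve \eqref{2-2} with $\tilde D=D$ on $[1,\infty)$. Then $n\le M$, where $M$ depends only on $\Omega,m,\chi,c_*$ and an upper bound for $n_0$.
\end{lemma}
\pf Constants in this proof depend only on the quantities listed. The function $\Psi$ increases to infinity on $[1,\infty)$. Fix $T<T_{\max}$, redefine $R=\Psi(\max\{n,1\})-X(c)$, and let $\ell\ge1$ be given by
$$\Psi(\ell)=\max\Big\{\Psi(1),\ \max_{\overline Q_T}R\Big\}.$$
Since $\Psi(\max\{n,1\})\le\Psi(\ell)+X(c_*)$, it is enough to bound $\ell$. So assume that $\ell$ is large. Put
$$d=1\quad\text{if }m\ge2,\qquad d=\tfrac14\ell^{m-1}\quad\text{if }m<2,$$
and let $\mathcal A=\{R>\Psi(\ell)-d\}\subset\overline Q_T$. We have
$$\Psi(\ell)-\Psi(\ell/2)\ge\tfrac12\ell^{m-1}-\ln2\ge d,\qquad\Psi(2\ell)-\Psi(\ell)\ge X(c_*).$$
Thus $\ell/2\le n\le2\ell$ on $\mathcal A$. In particular $\mathcal A$ does not meet $\{t=0\}$.

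We claim that for some constant $a>0$,
\begin{equation}\label{3-3}
\mathcal LR\le\nabla\cdot(D\nabla R)+\frac adD|\nabla R|^2+C\ell\quad\text{on }\mathcal A.
\end{equation}
Let $J$ be the sum of the three middle terms in \eqref{3-2}. If $m\ge2$, then $\Psi''>0$ and $\chi'\le0$, so
$$J\le\tfrac14n^2\Psi''|\nabla R|^2\le\tfrac{m-1}4D|\nabla R|^2.$$
If $m<2$, we are in Case (i). Use $\nabla n=(\nabla R+\chi\nabla c)/\Psi'$ together with $|n\Psi''/\Psi'|\le C$ and $|\Psi''|/\Psi'^2\le C/D$. For large $\ell$,
$$J\le C|\nabla R|(|\nabla R|+|\nabla c|)+\frac CD(|\nabla R|^2+|\nabla c|^2)+\chi'_{\max}|\nabla c|^2\le C|\nabla R|^2.$$
Since $D\ge d$ on $\mathcal A$, the claim follows in both cases.

Now set $W=\exp\big(a(R-\Psi(\ell)+d)/d\big)-1$. Then $\{W>0\}=\mathcal A$ and $\max W=e^a-1$. By \eqref{3-3} and Lemma \ref{lem3-1}, on $\mathcal A$ we have
$$\mathcal LW\le\nabla\cdot(D\nabla W)+F,\qquad\partial_\nu W\le0,\qquad D\ge D_0,$$
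where $F=C\ell/d$ and $D_0=D(\ell/2)$. For $k\ge0$ let
$$z=(W-k)_+,\qquad\mu(k)=\sup_{t\le T}|\{W(t)>k\}|.$$
Conservation of mass gives $\mu(0)\le C/\ell\le|\Omega|/2$. Hence the Sobolev-Poincar\'e inequality $\|z\|_{L^6}\le S\|\nabla z\|_{L^2}$ holds with $S=S(\Omega)$.

Test with $z$. The transport term vanishes, and therefore
$$\frac12\frac d{dt}\|z\|_{L^2}^2+D_0\|\nabla z\|_{L^2}^2\le F\int_\Omega z\le FS\mu(k)^{5/6}\|\nabla z\|_{L^2}.$$
Also $\|z\|_{L^2}^2\le S^2\mu(k)^{2/3}\|\nabla z\|_{L^2}^2$. If $\mu(k)>0$, it follows that
$$\frac d{dt}\|z\|_{L^2}^2+\frac{D_0}{S^2\mu(k)^{2/3}}\|z\|_{L^2}^2\le\frac{F^2S^2}{D_0}\mu(k)^{5/3}.$$
Since $z(0)=0$, we obtain for $h>k$
$$(h-k)^2\mu(h)\le\sup_t\|z\|_{L^2}^2\le(FS^2/D_0)^2\mu(k)^{7/3}.$$
Lemma \ref{lem2-3} now yields
$$e^a-1\le C\frac F{D_0}\mu(0)^{2/3}\le\frac{C\ell^{\frac43-m}}d=\begin{cases}C\ell^{\frac43-m},&m\ge2,\\C\ell^{\frac73-2m},&m<2.\end{cases}$$
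Both exponents are negative when $m>\frac76$. Hence $\ell$ is bounded independently of $T$.\epf

\begin{lemma}\label{lem3-3}
Suppose that $n_\eps\le M$ as long as it exists, with $M$ independent of $\eps$. Then the approximate solutions are global, and a subsequence converges to a global bounded weak solution with $n\le M$.
\end{lemma}
\pf Global existence follows from Lemma \ref{lem2-1}. Testing with $c_\eps-c_*$ and with $\Phi_\eps(n_\eps)$ gives
\begin{gather}
\frac12\frac d{dt}\int_\Omega(c_\eps-c_*)^2+\int_\Omega|\nabla c_\eps|^2+\int_{\partial\Omega}\beta_\eps(c_\eps-c_*)^2\le Mc_*^2|\Omega|,\nonumber\\
\frac d{dt}\int_\Omega\int_0^{n_\eps}\Phi_\eps(s)\,ds\,dx+\frac12\int_\Omega|\nabla\Phi_\eps(n_\eps)|^2\le C\int_\Omega|\nabla c_\eps|^2.\label{3-4}
\end{gather}
The fluid force is bounded in $L^1(0,T;L^2)$, so $u_\eps$ is bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1_0)$. Hence $\partial_tn_\eps$ and $\partial_tc_\eps$ are bounded in $L^2(0,T;H^{-1})$.

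Since $|\Phi_\eps(s)-s^m|\le m\eps^m$, Lemma \ref{lem2-2} gives a subsequence along which $(n_\eps,c_\eps)\to(n,c)$ almost everywhere. The gradients of $\Phi_\eps(n_\eps)$ and $c_\eps$ converge weakly in $L^2(Q_T)$ to those of $n^m$ and $c$. The force converges in $L^1(0,T;L^2)$, so Hopf's compactness argument gives $u_\eps\to u$ in $L^2(Q_T)$, where $u$ is a Leray-Hopf solution.

These convergences allow us to pass to the limit in both integral identities. The Robin term is absent when $\psi|_\Gamma=0$. Finally, the bound on the boundary integral gives $c=c_*$ on $\Gamma$.\epf

\noindent{\it\bfseries Proof of Theorem \ref{thm-1}.} Combine Lemmas \ref{lem3-2} and \ref{lem3-3}.\epf

\section{Large Time Behavior of Solutions}
In this section $\Gamma=\emptyset$, so $\beta_\eps=0$. We work with the approximate solutions and omit the index $\eps$ from them.

\begin{lemma}\label{lem4-1}
Suppose that $\bar n=\frac1{|\Omega|}\int_\Omega n_0>0$ and $n\le M$ on $(0,T)$. There are $C,\lambda>0$, depending only on $\Omega,\bar n,M$, such that for $t<T$,
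\begin{equation}\label{4-1}
\frac d{dt}\|c\|_{L^2}^2+\lambda\|c\|_{H^1}^2\le0,\qquad\|c(t)\|_{L^\infty}\le C\|c_0\|_{L^\infty}e^{-\lambda t/2}.
\end{equation}
\end{lemma}
\pf We have $\frac12\frac d{dt}\int c^2+\int|\nabla c|^2+\int nc^2=0$. If $\bar c$ is the mean of $c$, then
$$\bar n|\Omega|\bar c^2\le2\int_\Omega nc^2+2M\|c-\bar c\|_{L^2}^2.$$
With Poincar\'e's inequality this proves the first estimate. For $p\ge2$ we also have
$$\frac d{dt}\int_\Omega c^p+2\int_\Omega|\nabla c^{p/2}|^2\le0,$$
which does not contain the velocity. Moser's iteration gives $\|c(t+1)\|_{L^\infty}\le C(\Omega)\|c(t)\|_{L^2}$. Since $\|c(t)\|_{L^\infty}$ is nonincreasing, the second estimate follows.\epf

\noindent{\it\bfseries Proof of Theorem \ref{thm-3}.} We may assume $n_0\not\equiv0$. Fix $n_1<n_*$ with $n_1>\|n_0\|_{L^\infty}$ and $D(n_1)>1$, and let $\eps<n_1$. On $[n_1,n_*]$ we have $\Psi'>0$ and $\Psi''\ge0$.

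Put $R=\Psi(\max\{n,n_1\})-\chi c$. Where $R>\Psi(n_1)$ we have $n>n_1$, so \eqref{3-1} applies. As long as $n\le n_*$, the maximum principle gives
$$R(t)\le\Psi(n_1)+\chi n_*\int_0^t\|c\|_{L^\infty}.$$
By Lemma \ref{lem4-1}, $\Psi(\max\{n,n_1\})\le\Psi(n_1)+C\|c_0\|_{L^\infty}$. For small $\|c_0\|_{L^\infty}$ this is less than $\Psi(n_*)$. Hence $n$ never reaches $n_*$, and Lemma \ref{lem3-3} applies.\epf

\noindent{\it\bfseries Proof of Theorem \ref{thm-4}.} The function $\Phi_\eps$ is convex and vanishes at $0$. Its difference quotients at $\bar n$ are therefore at least $\Phi_\eps(\bar n)/\bar n\ge\bar n^{m-1}$ on $[0,M]$. It follows that
$$\mathcal E=\int_\Omega\int_{\bar n}^n(\Phi_\eps(s)-\Phi_\eps(\bar n))\,ds\,dx$$
is comparable to $\|n-\bar n\|_{L^2}^2$. Since $n-\bar n$ has mean zero, Poincar\'e's inequality also gives
$$\bar n^{m-1}\|n-\bar n\|_{L^2}^2\le\int_\Omega(n-\bar n)\Phi_\eps(n)\le C\|n-\bar n\|_{L^2}\|\nabla\Phi_\eps(n)\|_{L^2}.$$
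By \eqref{3-4} and conservation of mass, $\mathcal E'+\lambda_1\mathcal E\le C\|\nabla c\|_{L^2}^2$ for some $\lambda_1>0$. Adding a large multiple of the first inequality in \eqref{4-1} shows that $\mathcal E$ decays exponentially. The $L^p$ estimate follows by interpolation with $n\le M$.

If $f=0$, then
$$\frac12\frac d{dt}\|u\|_{L^2}^2+\|\nabla u\|_{L^2}^2=\int_\Omega(\rho_\eps*_tn-\bar n)\nabla\varphi\cdot u,$$
so $u$ decays exponentially too. All the estimates persist as $\eps\to0$.\epf

\section{Unboundedness of Solutions}
Throughout this section we assume (iii) or (iv). Fix $N>n_*$. A \emph{profile} is a measurable map $V:\R^3\to[0,N]\times[0,c_*]$. With the weak-$*$ topology, the profiles form a compact metrizable space $\mathcal X$. A profile is \emph{planar} if it does not depend on $x_3$.

After a parabolic change of scale, the first two equations of \eqref{1-1} take the form
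\begin{equation}\label{5-1}
n_t+\nabla\cdot(nb)=\Delta n^m-\nabla\cdot(n\nabla X(c)),\qquad c_t+\nabla\cdot(cb)=\Delta c-\sigma nc,
\end{equation}
with ${\rm div}\,b=0$ and $\sigma\in[0,1]$.

Let $G\subset\R^3$ be open and $b\in L^2(0,\tau;L^2_{loc}(G))$. An \emph{$N$-solution} on $G\times(0,\tau)$ is a distributional solution $U=(n,c)$ of \eqref{5-1} with values in $[0,N]\times[0,c_*]$ and with $\nabla n^m,\nabla c\in L^2(0,\tau;L^2_{loc}(G))$. We always take its weakly-$*$ continuous representative on $[0,\tau]$. Unless otherwise stated, $G=\R^3$ and $\sigma=0$. If $\gamma(t)$ is Lipschitz, then $U(x+\gamma(t),t)$ is an $N$-solution with drift $b(x+\gamma(t),t)-\dot\gamma(t)$.

\begin{lemma}\label{lem5-1}
(a) For $\zeta\in C_c^\infty(G)$ there is a constant $C$, unchanged when $\zeta$ is translated, such that every $N$-solution on $G\times(0,\tau)$ satisfies
$$\iint\zeta^2(|\nabla c|^2+|\nabla n^m|^2)\le C\Big(1+\tau+\int_0^\tau\!\!\int_{{\rm supp}\,\zeta}|b|\Big).$$

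(b) Let $U_j$ be $N$-solutions on $G\times(0,\tau_j)$. If $\tau_j\to0$ and $\int_0^{\tau_j}\int_{G'}|b_j|\to0$ for each compact $G'\subset G$, then $U_j(\tau_j)-U_j(0)\to0$ weakly-$*$ in $L^\infty(G)$.

(c) Let $U_j$ be $N$-solutions on $B_{L_j}\times(0,\tau)$, where $L_j\to\infty$, $\sigma_j\to0$, and $b_j\to b$ in $L^2(0,\tau;L^2_{loc})$. Then a subsequence converges, weakly-$*$ on compact sets at every $t\in[0,\tau]$, to an $N$-solution with drift $b$.
\end{lemma}
\pf (a) The time derivatives belong to $L^2(0,\tau;H^{-1}_{loc})$. By the chain rule of \cite[Lemma 1.5]{AL}, we may test with $c\zeta^2$ and $n^m\zeta^2$. The terms at the initial and final times are bounded. Since ${\rm div}\,b=0$, the transport terms reduce to $\frac12\iint c^2b\cdot\nabla\zeta^2$ and $\frac1{m+1}\iint n^{m+1}b\cdot\nabla\zeta^2$. Young's inequality gives the estimate first for $c$ and then for $n^m$.

(b) Test \eqref{5-1} with a fixed function of $x$. By (a) and the Cauchy-Schwarz inequality, the gradient terms are $O(\sqrt{\tau_j})$. The remaining terms tend to zero by assumption.

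(c) By (a) and Lemma \ref{lem2-2}, a subsequence converges almost everywhere and weakly-$*$ at each time, and the gradients converge weakly. This suffices to pass to the limit in \eqref{5-1}.\epf

Call a profile \emph{regular} if it is planar and smooth, all its derivatives are bounded, and its first component has a positive lower bound.

\begin{lemma}\label{lem5-2}
Let $V$ be regular, $b=0$ and $\sigma=0$. Then \eqref{5-1} has a planar classical solution $S_tV$ on $[0,1]$ with datum $V$. It is bounded in $C^{2,1}$, and its density is bounded away from zero. Every $N$-solution with zero drift and datum $V$ equals $S_tV$.
\end{lemma}
\pf The component $c$ is the unique bounded solution of the heat equation, and all its derivatives are bounded. The equation for $n$ is then scalar. The maximum principle gives the a priori bounds $e^{-Ct}\inf n(0)\le n\le e^{Ct}\sup n(0)$. In this range the equation is uniformly parabolic, and existence follows from \cite[Theorem V.8.1]{LSU}.

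Let $(\tilde n,c)$ be an $N$-solution with the same datum. Put
$$y=\tilde n-n,\qquad h=\tilde n^m-n^m,\qquad J=\int_0^t(\nabla h-y\nabla X(c))\,ds,\qquad\omega=e^{-\sqrt{1+|x|^2}}.$$
Then $y=\nabla\cdot J$, $hy\ge(\inf n)^{m-1}y^2$ and $|h|\le C|y|$. By Lemma \ref{lem5-1}(a), $\iint\omega|\nabla h|^2<\infty$. Therefore
$$\frac12\frac d{dt}\int\omega|J|^2=-\int\omega hy-\int hJ\cdot\nabla\omega-\int\omega yJ\cdot\nabla X(c)\le C\int\omega|J|^2.$$
Since $J(0)=0$, we get $J=0$ and $y=0$.\epf

Let $\mathcal W$ be the class of planar potential flows
$$w(x,t)=(\nabla_hp(x_h,t),0),\qquad0<t<\tau_w,$$
where $p$ is a harmonic polynomial in $x_h$ whose coefficients are step functions of $t$. We allow $\tau_w=0$. The class is closed under translation, parabolic rescaling and concatenation in time. The next lemma is the main step.

\begin{lemma}\label{lem5-3}
Let $V_0=(n^0,c^0)\in\mathcal X$ with ${\rm ess\,inf}\,n^0>n_*$. Suppose that there is a plane $\{x_3=h\}$, almost every point of which is a Lebesgue point of $V_0$, on which the essential range of $c^0$ contains $s_0$ and at least one other value. Then there is $w\in\mathcal W$ for which no $N$-solution on $\R^3\times(0,\tau_w)$ has drift $w$ and datum $V_0$.
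\end{lemma}
\pf Suppose that every $w\in\mathcal W$ admits such a solution. Call $V\in\mathcal X$ \emph{reachable} if for each open neighborhood $\mathcal O$ of $V$ there are $w\in\mathcal W$, $x_0\in\R^3$ and $r>0$ such that
$$U(x_0+r\,\cdot\,,\tau_w)\in\mathcal O\quad\text{for all $N$-solutions $U$ with drift $w$ and datum $V_0$}.$$
The set $\mathcal P$ of reachable profiles contains $V_0$. It is closed, and it is invariant under translations and dilations.

\smallskip
{\it Step 1. Continuation.} Let $V\in\mathcal P$ and $w'\in\mathcal W$. Choose $(w_j,x_j,r_j)$ for a shrinking basis of neighborhoods of $V$. Append to $w_j$ the field $r_j^{-1}w'((x-x_j)/r_j,t/r_j^2)$, and let $U_j$ be any $N$-solution with this drift and datum $V_0$. The functions
$$U_j(x_j+r_jx,\tau_{w_j}+r_j^2t)$$
are $N$-solutions with drift $w'$, and their data tend to $V$. By Lemma \ref{lem5-1}(c), a subsequence converges at every time to an $N$-solution with drift $w'$ and datum $V$. In particular such a solution exists.

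If all $N$-solutions with drift $w'$ and datum $V$ end in an open set $\mathcal O$, then for large $j$ so do all the rescaled $U_j$. Otherwise a limit would end outside $\mathcal O$. This proves the following rule.
\begin{quote}
A profile $V'$ is reachable if for each open $\mathcal O\ni V'$ there are $V\in\mathcal P$ and $w'\in\mathcal W$ such that all $N$-solutions with drift $w'$ and datum $V$ end in $\mathcal O$.
\end{quote}
Taking $w'=0$ and using Lemma \ref{lem5-2}, we conclude:
\begin{equation}\label{5-2}
\text{if $V\in\mathcal P$ is regular, then $S_tV$ is an $N$-solution and $S_1V\in\mathcal P$.}
\end{equation}

{\it Step 2. Rearrangement.} Let $V\in\mathcal P$, and suppose that almost every point of some horizontal plane is a Lebesgue point of $V$. Let $E$ be the essential range of $V$ on that plane. We claim that every planar profile $W$ with values in the closed convex hull of $E$ is reachable.

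By translation we may take the plane to be $\{x_3=0\}$. Let $\mathcal O$ be an open neighborhood of $W$. It contains a planar profile which has values in $E$ and is constant on the squares of a fine grid. Fill all but a small part of a large square with finitely many discs, each lying in one grid square. We obtain disjoint closed discs $\overline B(y_i,\varrho_i)\subset\R^2$ and states $z_i$ such that
\begin{equation}\label{5-3}
\text{every profile equal to $z_i$ on $B(y_i,\varrho_i)\times\R$ for all $i$ lies in $\mathcal O$.}
\end{equation}
After changing the $z_i$ slightly, we may assume that they are the values of $V$ at distinct Lebesgue points $(p_i,0)$.

The dilations $V_j=V(\cdot/j)$ are reachable, and $V_j(jp_i+\cdot)\to z_i$ in $L^1_{loc}(\R^3)$. The space of configurations of distinct points in the plane is open and connected, so there are non-colliding polygonal paths from the $p_i$ to the $y_i$. Dilate these paths by $j$, and then contract $jy_i$ linearly to $y_i$. For large $j$ this gives piecewise affine paths $\gamma_i:[0,1]\to\R^2$ from $jp_i$ to $y_i$, along which the discs $\overline B(\gamma_i(t),\varrho_i)$ remain disjoint.

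Split $[0,1]$ into short intervals on which each $\dot\gamma_i$ is constant and the regions swept by the discs lie in disjoint closed discs. Identify $\R^2$ with $\mathbb C$. By Runge's theorem, on each interval there is a complex polynomial within $1/j$ of the conjugate of $\dot\gamma_i$ on the $i$-th of these discs. The conjugate of a complex polynomial is the gradient of a harmonic polynomial. We obtain $w\in\mathcal W$ on $(0,1)$ with $|w-\dot\gamma_i|\le1/j$ on the $i$-th moving disc.

Use the accelerated drift $w_j=jw(x,jt)$ on $(0,1/j)$. Let $U_j$ be any $N$-solution with this drift and datum $V_j$. In the frame moving with the $i$-th disc, the drift is bounded by $1$ on $B(0,\varrho_i)\times\R$. By Lemma \ref{lem5-1}(b), $U_j(1/j)\to z_i$ weakly-$*$ on $B(y_i,\varrho_i)\times\R$. By \eqref{5-3} and compactness, all such solutions end in $\mathcal O$ when $j$ is large. The claim follows from the rule in Step 1.

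\smallskip
{\it Step 3. A maximal convex set of states.} Let $\mathcal F$ be the family of compact convex sets $K\subset[n_*,N]\times[0,c_*]$ such that every planar $K$-valued profile is reachable. Step 2, applied to $V_0$, gives $K_0\in\mathcal F$ with $K_0\subset\{n>n_*\}$, whose projection on the $c$-axis is a nondegenerate interval containing $s_0$.

The closure of the union of a chain in $\mathcal F$ belongs to $\mathcal F$. Indeed, planar profiles with finitely many values in the union are reachable and dense, and $\mathcal P$ is closed. By Zorn's lemma there is a maximal $K\in\mathcal F$ containing $K_0$.

\smallskip
{\it Step 4. Invariance.} Let $W$ be a regular $K$-valued profile. Let $z$ be a value of $S_1W$ whose first component is at least $n_*$. We claim that $z\in K$.

Let $(z_i)$ be dense in $K$. Form a list $W_1,W_2,\dots$ in which $W$ and each constant profile $z_i$ occur infinitely often. Choose disjoint discs $B(q_j,j+1)\subset\R^2$. Choose cutoffs $0\le\theta_j\le1$, equal to $1$ on $B(0,j)$ and supported in $B(0,j+1)$, with derivatives bounded uniformly in $j$. Put
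$$V=z_1+\sum_j\theta_j(\cdot-q_j)\big(W_j(\cdot-q_j)-z_1\big).$$
This profile is regular and $K$-valued, so it is reachable. By \eqref{5-2}, so is $S_1V$. Let $K'$ be the closed convex hull of the range of $S_1V$.

Along suitable subsequences, the translates $V(\cdot+q_j)$ converge to $W$ and to each $z_i$. By Lemmas \ref{lem5-1}(c) and \ref{lem5-2}, both $S_1W$ and $S_1z_i=z_i$ are weak-$*$ limits of translates of $S_1V$. They therefore take their values in $K'$. Hence $K'$ contains the convex hull of $K\cup\{z\}$. By Step 2 this hull belongs to $\mathcal F$, and maximality gives $z\in K$.

\smallskip
{\it Step 5. The upper boundary of $K$.} Let $[c_-,c_+]$ be the projection of $K$ on the $c$-axis, and put $g(s)=\max\{n:(n,s)\in K\}$. The function $g$ is continuous and concave. Since $K\supset K_0$, we have $g>n_*$ on $(c_-,c_+)$ and at $s_0$.

Fix $s\in(c_-,c_+)$ at which $g$ is differentiable, and write $D=D(g(s))$. For small $\eta>0$ let $z_\pm=(g(s\pm\eta),s\pm\eta)$ and
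$$W=\tfrac12(z_++z_-)+\tfrac12(z_+-z_-)\cos x_1.$$
This profile is regular and $K$-valued. The second component of $S_tW$ is $s+\eta e^{-t}\cos x_1$. The first component is initially within some $\eta_1=o(\eta)$ of $g(s)+\eta g'(s)\cos x_1$. Define $\alpha$ by
$$\alpha'=-D\alpha+\chi(s)g(s)e^{-t},\qquad\alpha(0)=g'(s).$$
For constants $|k|\le\eta$, the function $g(s)+k+\eta\alpha(t)\cos x_1$ solves the density equation up to an error $O(\eta^2)$, uniformly in $k$. Hence
$$g(s)+\eta\alpha(t)\cos x_1\pm(\eta_1+C\eta^2t)$$
are a supersolution and a subsolution on $[0,1]$, if $C$ is large and $\eta$ is small. Solving for $\alpha$, we find
\begin{gather*}
S_1W=(g(s),s)+\eta\big(e^{-1}g'(s)+A,\ e^{-1}\big)\cos x_1+o(\eta),\\
A=\big(\chi(s)g(s)-(D-1)g'(s)\big)\int_0^1e^{-D(1-t)-t}\,dt.
\end{gather*}
For small $\eta$, Step 4 shows that these values lie in $K$. They therefore satisfy $n\le g(s)+g'(s)(c-s)$. Taking $x_1=0$ and $x_1=\pi$, and letting $\eta\to0$, we get $A=0$.

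Thus $\Psi'(g)g'=\chi$ almost everywhere. Since $g$ is locally Lipschitz and $\Psi'(g)>0$ in $(c_-,c_+)$, the function $g$ is smooth there. Differentiating and using \eqref{2-1}, we obtain
$$\Psi'(g)g''=\chi'-\frac{\Psi''(g)\chi^2}{\Psi'(g)^2}=\frac{\Theta(g(s),s)}{(D(g(s))-1)^2}.$$
The right side is positive for $s$ near $s_0$, because $g(s_0)>n_*$. This contradicts the concavity of $g$.\epf

We next show that the flows in $\mathcal W$ can be produced without a force. The idea is to record their time dependence along the $x_3$-axis in a steady flow, and to carry the cells through this flow at high speed.

\begin{lemma}\label{lem5-4}
Let $w\in\mathcal W$, $\tau=\tau_w$ and $L,\eta>0$. There are $\Lambda,A>0$ with the following property. For every $\eta'>0$ there is a divergence-free $v\in C_c^\infty(\R^3\times[0,\tau])$ such that
\begin{gather*}
\|v(x+\Lambda te_3,t)-\Lambda e_3-w(x,t)\|_{L^2(B_L\times(0,\tau))}\le\eta/2,\\
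\|\nabla v\|_{L^\infty}\le A,\qquad\int_0^\tau\|E[v]\|_{L^2}\le\eta'.
\end{gather*}
\end{lemma}
\pf {\it A steady potential flow.} Approximate the coefficients of $w$ in $L^2(0,\tau)$ by polynomials. This gives a polynomial $p_0(x_h,t)$ with $\Delta_hp_0=0$ and with $(\nabla_hp_0,0)$ within $\eta/6$ of $w$ in $L^2(B_L\times(0,\tau))$.

Choose polynomials $p_j$ with $\Delta_hp_{j+1}=-\partial_t^2p_j$, lowering the degree in $t$ at each step. Only finitely many are nonzero. The polynomial
$$H(x)=\Lambda x_3+\sum_{j\ge0}\Lambda^{-2j}p_j(x_h,x_3/\Lambda)$$
is harmonic in $\R^3$. Uniformly on $B_L\times[0,\tau]$,
$$\nabla H(x+\Lambda te_3)=\Lambda e_3+(\nabla_hp_0(x_h,t),0)+O(1/\Lambda).$$
Fix $\Lambda$ so that this error is at most $\eta/6$ in the same norm.

\smallskip
{\it A Beltrami field.} We use the fields of Chandrasekhar and Kendall \cite{ChK}. Write $H=\sum H_l$ with $H_l$ homogeneous of degree $l$. Let $\phi_l(s)$ be the multiple of $s^{-l-1/2}J_{l+1/2}(s)$ with $\phi_l(0)=1$. For $\lambda>0$ put
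$$T_l=\phi_l(\lambda|x|)\,\nabla H_l\times x,\qquad Y=\sum_{l\ge1}\frac1{l+1}(\curl T_l+\lambda T_l).$$
The components of $\nabla H_l\times x$ are harmonic and homogeneous of degree $l$. Hence $-\Delta T_l=\lambda^2T_l$. Also ${\rm div}\,T_l=0$, and so $\curl Y=\lambda Y$. The field $Y$ and all its derivatives are $O(1/|x|)$ at infinity.

Since $\curl(\nabla H_l\times x)=(l+1)\nabla H_l$, we have $e^{-\lambda^2t}Y\to\nabla H$ locally uniformly as $\lambda\to0$. Fix $\lambda$ so that this last approximation contributes at most $\eta/6$.

\smallskip
{\it Truncation.} Let $\theta\in C_c^\infty(B_2)$ equal $1$ on $B_1$. For $\varrho>L+\Lambda\tau+1$ put
$$v=\lambda^{-1}e^{-\lambda^2t}\curl\big(\theta(x/\varrho)Y\big).$$
Then $v=e^{-\lambda^2t}Y$ on $B_\varrho$, which gives the first estimate. The gradient of $v$ is bounded independently of $\varrho$.

The field $z=\curl v-\lambda v$ is supported in $\{\varrho\le|x|\le2\varrho\}$ and satisfies $|z|+|\nabla z|\le C\varrho^{-2}$. Since
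$$E[v]=\curl z+\lambda z+\kappa z\times v,$$
we obtain $\|E[v]\|_{L^2}\le C\varrho^{-1/2}$. It remains to take $\varrho$ large.\epf

\noindent{\it\bfseries Proof of Theorem \ref{thm-2}.} Fix $\Xi\in C_c^\infty(B_1)$ with $0\le\Xi\le1$ and $\Xi(0)=1$. For $k\ge1$ choose $\delta_k\ne0$ with $|\delta_k|\le2^{-k-2}\delta$ and $s_0+\delta_k\in[0,c_*]$. Put
$$N_k=\bar n+k,\qquad V_k=(\bar n,\ s_0+\delta_k\Xi).$$
Lemma \ref{lem5-3} gives $w_k\in\mathcal W$, of duration $\tau_k>0$, which admits no $N_k$-solution with datum $V_k$. By Lemma \ref{lem5-1}(c) there are $L_k\ge1$ and $\eta_k\in(0,1)$ with the following property.
\begin{quote}
$(*)$ There is no $N_k$-solution on $B_{L_k}\times(0,\tau_k)$ with datum $V_k$, with $\sigma\le\eta_k$, and with $\|b-w_k\|_{L^2(B_{L_k}\times(0,\tau_k))}\le\eta_k$.
\end{quote}
Apply Lemma \ref{lem5-4} to $(w_k,L_k,\eta_k)$ to get $\Lambda_k$ and $A_k$. Let $v_k$ be the field corresponding to
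$$\eta_k'=\frac{\eta_k}{6\sqrt{\tau_k}}\,e^{-A_k\tau_k-1}.$$
Choose $R_k>L_k+\Lambda_k\tau_k$ so that $v_k$ is supported in $B_{R_k}$.

Take disjoint closed balls in $\Omega$, with centers $x_k$, which shrink to one interior point. For radii $r_k$ to be chosen, define
\begin{gather*}
c_{0,k}=\delta_k\Xi\Big(\frac{x-x_k}{r_k}\Big),\qquad u_{0,k}=\frac1{r_k}v_k\Big(\frac{x-x_k}{r_k},0\Big),\\
c_0=s_0+\sum_kc_{0,k},\qquad u_0=\sum_ku_{0,k},\qquad a_k=\sum_{j<k}u_{0,j}.
\end{gather*}
The norms $\|\nabla c_{0,k}\|_{L^2}$, $\|u_{0,k}\|_{L^2}$ and $\|u_{0,k}\|_{L^q}$ tend to zero with $r_k$, since $q<3$. We can therefore choose the $r_k$ inductively, so small that $B(x_k,R_kr_k)$ lies in the $k$-th ball and
\begin{gather}
r_k^2\le\eta_k,\qquad r_k^2\tau_k<\delta/k,\qquad\|\nabla c_{0,k}\|_{L^2}+\|u_{0,k}\|_{L^q}\le2^{-k-2}\delta,\nonumber\\
\tau_kr_k^2\|\nabla a_k\|_{L^\infty}\le1,\qquad\tau_kr_k^{3/2}\big(\|E[a_k]\|_{L^2}+N_k\|\nabla\varphi\|_{L^2}\big)\le\eta_k',\label{5-4}\\
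\|u_{0,k}\|_{L^2}\le2^{-k}r_j^{1/2}\eta_j'\quad\text{for all }j<k.\label{5-5}
\end{gather}
The data then have the stated regularity and satisfy \eqref{1-3}.

Suppose that $(n,c,u)$ is a bounded weak solution on $(0,T)$. Take $k$ so large that $n\le N_k$ and $r_k^2\tau_k<T$. Set
$$(\tilde n,\tilde c,\tilde u)(x,t)=(n,c,r_ku)(x_k+r_kx,r_k^2t),\qquad\tilde a(x)=r_ka_k(x_k+r_kx).$$
Then $\tilde u$ is a Leray-Hopf solution in the dilated domain. Its force has $L^2$ norm at most $r_k^{3/2}N_k\|\nabla\varphi\|_{L^2}$.

We compare $\tilde u$ with $v_k+\tilde a$. The two summands have disjoint supports, so $E[v_k+\tilde a]=E[v_k]+E[\tilde a]$. Moreover,
$$\|E[\tilde a]\|_{L^2}=r_k^{3/2}\|E[a_k]\|_{L^2},\qquad\|\nabla\tilde a\|_{L^\infty}=r_k^2\|\nabla a_k\|_{L^\infty}.$$
By \eqref{5-5}, the initial difference has norm at most $r_k^{-1/2}\sum_{j>k}\|u_{0,j}\|_{L^2}\le\eta_k'$. Lemma \ref{lem2-4} and \eqref{5-4} give, for a.e.\ $t<\tau_k$,
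$$\|\tilde u(t)-v_k(t)-\tilde a\|_{L^2}\le3\eta_k'e^{A_k\tau_k+1}=\frac{\eta_k}{2\sqrt{\tau_k}}.$$
Since $\tilde a=0$ on $B_{R_k}$, the field
$$b(x,t)=\tilde u(x+\Lambda_kte_3,t)-\Lambda_ke_3$$
is within $\eta_k$ of $w_k$ in $L^2(B_{L_k}\times(0,\tau_k))$. But $(\tilde n,\tilde c)(x+\Lambda_kte_3,t)$ is an $N_k$-solution on this cylinder with drift $b$, datum $V_k$ and $\sigma=r_k^2$. This contradicts $(*)$.

For the last assertion, choose $k$ with $N_k\ge N$ and use the smooth data $s_0+c_{0,k}$ and $u_{0,k}$. The same argument applies with $\tilde a=0$.\epf

\section{Finite-Time Blow-up under a Small Force}
We now assume the hypotheses of Theorem \ref{thm-5}. A \emph{stirring} is a divergence-free field $u\in C_c^\infty(\Omega\times\R^+)$. To each stirring we associate the solution $(n,c)$ of \eqref{2-2} with $b=u$, $\beta=0$, and a fixed $\tilde D$ equal to $D$ on $[n_*,\infty)$. The \emph{cost} of $u$ is
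$$\mathcal N(u)=\int_0^\infty\big(\|u_t\|_{L^q}+\|\Delta u\|_{L^q}+\|u\cdot\nabla u\|_{L^q}\big)\,dt.$$
We have $\|u(t)\|_{L^q}\le\mathcal N(u)$ and $\iint|\nabla u|^2\le C\mathcal N(u)^2$. The rescaling $u\mapsto r^{-1}u(x/r,t/r^2)$ multiplies the cost by $r^{3/q-1}$, and $3/q-1>0$.

\begin{lemma}\label{lem6-1}
There is $n_1>n_*$ such that $n\ge n_1$ for every stirring. There are also $T_0\in(0,1]$ and $C$ such that, if $\mathcal N(u)\le1$ and $t<\min\{T_0,T_{\max}\}$, then $c(t)$ is not constant and
$$\int_0^t\|n\|_{L^3}\le Ct^{1-1/m}.$$
\end{lemma}
\pf As long as $n>n_*$ we have $\Psi''<0$. By \eqref{3-1} and the minimum principle,
$$\Psi(n)\ge R\ge\Psi(\min n_0)-\chi\|c_0\|_{L^\infty}>\Psi(n_*).$$
The first claim follows by continuity.

Choose $\phi\in C_c^\infty(\Omega)$ with $\int\phi=0$ and $\int c_0\phi\ne0$. The bounds on $c$, $\|n\|_{L^1}$ and $\|u\|_{L^1}$ give $|\frac d{dt}\int c\phi|\le C$. Hence $\int c(t)\phi\ne0$ up to a time $T_0$ independent of $u$.

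Finally we use the standard entropy inequality
$$\frac d{dt}\int_\Omega\Big(\frac{|\nabla c|^2}{2c}+\frac1\chi n\ln n\Big)+\frac2{m\chi}\int_\Omega|\nabla n^{m/2}|^2\le C\int_\Omega|\nabla u|^2+C.$$
It is proved in \cite[(5.10)]{JWY}. That computation uses only the equations for $n$ and $c$, and it applies to positive classical solutions without the regularizing terms. With Sobolev's inequality and conservation of mass it gives $\int_0^t\|n\|_{L^{3m}}^m\le C$. H\"older's inequality completes the proof.\epf

\begin{lemma}\label{lem6-2}
Let a stirring $u$ vanish for $t\ge t_0$, where $0<t_0<T_{\max}$, and suppose that $c(t_0)$ is not constant. For every $N$ and $\eta>0$ there is a stirring $u'$, supported in $\Omega\times(t_0,t_0+\eta)$ and with $\mathcal N(u')<\eta$, such that the density associated with $u+u'$ exceeds $N$ at some time $t\le t_0+\eta$.
\end{lemma}
\pf Suppose not. Then for every such $u'$ the solution exists up to time $t_0+\eta$ and satisfies $n_1\le n\le N$. Write $c^0=c(t_0)$. Choose coordinates so that $t_0=0$, $0\in\Omega$ and $\nabla c^0(0)=ae_1$ with $a>0$. Let $r>0$ be small and $r_k=2^{-k}r$. We shall carry an oxygen contrast of size $ar$ down to the scales $r_k$, and then apply Lemma \ref{lem5-3}.

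\smallskip
{\it Step 1. A local bound.} If $u'$ is supported in $B_{4r}$, then
\begin{equation}\label{6-1}
|c-c^0(0)|\le C_1r\quad\text{on }B_{4r}\times[0,r^2],
\end{equation}
with $C_1$ independent of $r$ and $u'$. To see this, let $\vartheta\in C_c^\infty(B_5)$ equal $1$ on $B_4$, and put
$$\hat c=c^0-\vartheta(x/r)(c^0-c^0(0)).$$
Then $|\hat c-c^0|\le Cr$, $|\Delta\hat c|\le C/r$, $\partial_\nu\hat c=0$ and $u'\cdot\nabla\hat c=0$. The maximum principle gives $|c-\hat c|\le Cr+t(Nc_*+C/r)$, which implies \eqref{6-1}.

\smallskip
{\it Step 2. Reducing the scale.} Let $\zeta$ be the infinite convolution of the uniform probability densities on $B_{1/2},B_{1/4},B_{1/8},\dots$. It is smooth and supported in $\overline B_1$. Put
$$I(y,s,t)=\int c(x,t)\,s^{-3}\zeta\Big(\frac{x-y}s\Big)dx.$$
By construction, $I(y,s,t)$ is the average of $I(\cdot,s/2,t)$ over $B(y,s/2)$.

For a small $\tau\in(0,\frac14)$ to be fixed, let $\tau_k=\tau(k+1)^{-2}$ and $t_{k+1}=t_k+\tau_kr_k^2$. Define
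$$d_k=I(2r_ke_1,r_k,t_k)-I(-2r_ke_1,r_k,t_k).$$
For small $r$ we have $d_0=4ar+O(r^2)\ge3ar$.

Suppose that $u'$ has been defined up to time $t_k$. By the averaging property there are points $y_\pm\in\overline B(\pm2r_ke_1,r_k/2)$ with
$$I(y_+,r_{k+1},t_k)-I(y_-,r_{k+1},t_k)\ge d_k.$$
During $[t_k,t_{k+1}]$ let $\gamma_\pm(t)$ move along the segments from $y_\pm$ to $\pm r_ke_1$. Use a rescaling of one fixed smooth parametrization which is constant near both ends. Take $\theta\in C_c^\infty(B_1)$ equal to $1$ near $\overline B_{1/2}$, and set
$$u'=\sum_\pm\curl\Big(\tfrac12\,\theta\Big(\frac{x-\gamma_\pm}{r_k}\Big)\,\dot\gamma_\pm\times(x-\gamma_\pm)\Big).$$
The two summands have disjoint supports in $B_{4r_k}$, and $u'=\dot\gamma_\pm$ on $B(\gamma_\pm,r_{k+1})$. The cost of this step is at most $C\tau_k^{-1}r_k^{3/q-1}$. The total cost of all the steps is therefore at most $C\tau^{-1}r^{3/q-1}$.

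In the derivative of $I$ along $\gamma_\pm$ the transport terms cancel. Since $\int\Delta\zeta=0$, \eqref{6-1} gives, for small $r$,
$$\Big|\frac d{dt}I(\gamma_\pm(t),r_{k+1},t)\Big|\le Crr_k^{-2}+Nc_*\le C_2rr_k^{-2}.$$
Hence $d_{k+1}\ge d_k-2C_2r\tau_k$, where $C_2$ is independent of $r$, $\tau$ and $k$. Fix $\tau$ so that $C_2\sum\tau_k\le a$. Then fix $r$ so small that $r^2<\eta/2$ and the total cost is less than $\eta/2$. The construction then continues for all $k$, with $d_k\ge ar$.

\smallskip
{\it Step 3. Conclusion.} Along a subsequence, $(n,c)(r_k\,\cdot\,,t_k)$ converges weakly-$*$ on compact sets to a profile $V_0=(n^\infty,c^\infty)$. It satisfies $n^\infty\ge n_1>n_*$ and
$$\int c^\infty(x)\big(\zeta(x-2e_1)-\zeta(x+2e_1)\big)dx\ge ar>0.$$
Thus $c^\infty$ is not a function of $x_3$ alone. Since $\chi$ is constant, $s_0$ may be chosen freely. By Fubini's theorem, $V_0$ satisfies the hypothesis of Lemma \ref{lem5-3}. Let $w$ be the flow given by that lemma.

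Cutting off the stream function of $w$ and smoothing in time gives divergence-free fields $w_j\in C_c^\infty(\R^3\times(0,\tau_w))$ with $w_j\to w$ in $L^2(0,\tau_w;L^2_{loc})$. For each $j$, stop the construction of Step 2 at a time $t_k$, with $k=k_j\to\infty$ in the subsequence, and continue with
$$r_k^{-1}w_j\big(x/r_k,(t-t_k)/r_k^2\big).$$
If $k_j$ is large enough, this field is supported in $\Omega\times(0,\eta)$ and costs less than $\eta/2$. So the corresponding density stays below $N$.

The functions $(n,c)(r_kx,t_k+r_k^2t)$ are then $N$-solutions on expanding balls, with drifts $w_j$ and $\sigma=r_k^2$. Their data tend to $V_0$. By Lemma \ref{lem5-1}(c) there is an $N$-solution with drift $w$ and datum $V_0$. This contradicts the choice of $w$.\epf

\noindent{\it\bfseries Proof of Theorem \ref{thm-5}.} Fix a small $\eta\in(0,T_0)$. Start with $u=0$ up to a time $t_0\in(0,\eta/4)$ at which the solution still exists, and put $t_j=t_{j-1}+2^{-j-1}\eta$.

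Apply Lemma \ref{lem6-2} successively on the intervals $(t_{j-1},t_j)$, with $N=j$ and cost less than $2^{-j-1}\eta$. By Lemma \ref{lem6-1}, $c$ remains nonconstant, so the induction can proceed. If the solution ceases to exist during some stage, let $T$ be its maximal time. Otherwise let $T=\lim t_j$. In either case $T<\eta$, the solution is classical on $(0,T)$, and $n$ is unbounded as $t\uparrow T$.

Since $n\ge n_1$, the triple $(n,c,u)$ solves \eqref{1-1} with $P=0$ and
$$f=u_t+\kappa u\cdot\nabla u-\Delta u-n\nabla\varphi.$$
By Lemma \ref{lem6-1}, $\|f\|_{L^1(0,T;L^q)}\le\eta+C\eta^{1-1/m}$. For small $\eta$, both this bound and $T$ are less than $\delta$.\epf

\end{document}
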